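\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{The exact Barron regularity of electronic wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J10, 35B65, 35C20, 81V55}
\keywords{Schr\"odinger equation, Barron spaces, Fock expansion, unique continuation}

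\begin{abstract}
The eigenfunctions of the electronic Schr\"odinger operator are known to lie
in the spectral Barron spaces $\B^s$ for $s<1$. We determine the regularity
of each individual eigenfunction. It lies in $\B^s$ if and only if $s<k+1$,
where $k$ is the order to which it vanishes on the two-particle collision
planes, and its norm grows like an explicit positive multiple of $1/(k+1-s)$.
If there are at least four electrons and at least eight particles in all,
then $k=0$ for every eigenfunction, so that none of them lies in $\B^1$.
For three electrons this is false.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ electrons in the field of $K\ge1$ clamped nuclei with charges
$Z_\nu>0$ at distinct positions $a_\nu\in\R^3$. Their Hamilton operator is
\begin{equation}\label{H}
H=-\frac12\sum_{i=1}^N\Delta_i-\sum_{i=1}^N\sum_{\nu=1}^K\frac{Z_\nu}{|x_i-a_\nu|}
+\sum_{i<j}\frac1{|x_i-x_j|}.
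\end{equation}
By an eigenfunction we mean a nonzero solution $\psi\in H^1(\R^{3N})$ of
$H\psi=\lambda\psi$ with $\lambda<0$. The eigenvalue may be embedded in the
essential spectrum. No symmetry is imposed, so the nonzero spin components
of fermionic states are included. The potential is singular on the
\emph{collision planes} $x_i=a_\nu$ and $x_i=x_j$.

The behavior of $\psi$ at these planes has been studied since Kato
\cite{Kato}. At a collision of just two particles it is described by an
analytic structure theorem \cite{FHHS09}. The leading terms at arbitrary
collisions were found in \cite{HHS94}. At collisions of three particles
logarithms appear, as predicted by Fock \cite{Fock}; see \cite{FHHS05}.

Approximation by neural networks has led to interest in the spectral Barron
spaces $\B^s$, $s\ge0$. They consist of the functions for which
\begin{equation}\label{norm}
\|u\|_s=\int\jp\omega^s|\widehat u(\omega)|\dd\omega,
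\qquad \jp\omega=(1+|\omega|^2)^{1/2},
\end{equation}
is finite, with $\widehat u$ the unitary Fourier transform. Such functions
have bounded continuous derivatives of all orders up to $s$. Yserentant
\cite[Theorem 4.7]{Y} proved that every eigenfunction lies in $\B^s$ for
$s<1$, with $\|\psi\|_s=O(1/(1-s))$. Ming and Yu \cite{MY25} extended this to
a large class of potentials. Ehrlacher \cite{E} and Ming and Yu \cite{MY26a}
showed that division by a Jastrow factor raises the limit to $s<2$, and
\cite{MY26a} contains the asymptotics of the norm of such a quotient for
two-electron atoms. Product weights are treated in \cite{MY26b}, where the
sharpness of the results is derived from local Fourier expansions of the
ground states of hydrogen, helium and lithium.

These regularity theorems describe what all eigenfunctions have in common,
and their sharpness rests on examples. They do not say in which spaces a
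given eigenfunction lies. A hydrogen state of angular momentum $\ell$, for
instance, lies in $\B^s$ for all $s<\ell+1$. We answer this question. Let
$d(x)$ be the distance from $x$ to the union of the collision planes. The
\emph{order} of $\psi$ is the largest integer $k\ge0$ for which
\begin{equation}\label{order}
|\psi(x)|\le C\,d(x)^k,\qquad x\in\R^{3N},
\end{equation}
holds with some constant $C$. Theorem~\ref{thmA} states that $k$ is finite and
that
\begin{equation}\label{main}
\lim_{R\to\infty}R^{k+1}\int_{|\omega|>R}|\widehat\psi(\omega)|\dd\omega=A,
\qquad
\lim_{s\uparrow k+1}(k+1-s)\|\psi\|_s=(k+1)A,
\end{equation}
with an explicit constant $0<A<\infty$. Thus $\psi\in\B^s$ if and only if
$s<k+1$. For $k=0$ this replaces the upper bound of \cite{Y} by an asymptotic
formula. For $k\ge1$ it extends the range of $s$.

The harder question is whether $k\ge1$ can occur. It does occur for atoms with
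three electrons. Theorem~\ref{thmB} states that if
\begin{equation}\label{size}
N\ge4\quad\text{and}\quad N+K\ge8,
\end{equation}
then no eigenfunction vanishes identically on any of the planes $x_i=a_\nu$.
For these systems, among them all atoms and ions with at least seven
electrons, the limit $s<1$ is therefore exact for \emph{every} eigenfunction,
whatever the charges and positions of the nuclei. It also follows that the
electron density of every state is positive at every nucleus. The question of
positivity of the density is raised in \cite{HHS01}, and positivity at the
nucleus was proved for atomic ground states in \cite{FHHS08}. Our proof uses
logarithmic terms that arise when \emph{disjoint} pairs of particles collide at
the same time. We expect that $N\ge4$ alone implies $k=0$. For the six pairs
$(N,K)$ with $N\ge4$ that violate \eqref{size}, we obtain this only for ground
states.

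\section{Estimates for the Coulomb potential, a single collision plane}

In this section $x=(y,z)$ with $y\in\R^3$, and $\omega=(\xi,\eta)$ is the dual
variable. For $u\in\B^0\cap H^1$, the Fourier transform of $u/|y|$ is
\[
\cK\widehat u(\xi,\eta)=\frac1{2\pi^2}\int_{\R^3}
\frac{\widehat u(\xi',\eta)}{|\xi-\xi'|^2}\dd\xi';
\]
see \cite[Lemmas 3.1, 3.2 and 4.3]{Y}. If $u$ vanishes at $y=0$, this
convolution decays faster. A related cancellation, caused by antisymmetry, is
used in \cite{MY26b}. We need it to all orders and with the leading term.

Fix $\mu>0$ and $0<\delta\le1$, and let $\Gamma$ be the cone
$|\eta|<\delta|\xi|$. Suppose that $u\in\B^k\cap H^1$, that its
$y$-derivatives of order less than $k$ vanish at $y=0$, and that its Taylor
term of degree $k$ in $y$ is harmonic in $y$. The Fourier transform of this
term with respect to $z$ is
\begin{equation}\label{h}
h(y,\eta)=(2\pi)^{-3/2}\int_{\R^3}\frac{(\im y\cdot\xi')^k}{k!}\,
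\widehat u(\xi',\eta)\dd\xi'.
\end{equation}
We put
\[
E(\xi,\eta)=\sqrt{\frac2\pi}\,(-2\im)^kk!\,\frac{h(\xi,\eta)}{|\xi|^{2k+4}},
\qquad
\rho(R)=\int\jp\omega^k\min\Big(1,\frac{\jp\omega}R\Big)|\widehat u|\dd\omega .
\]
By dominated convergence, $\rho(R)$ tends to zero as $R\to\infty$.

\begin{lemma}\label{plane}
Under these assumptions there is a constant $C=C(k,\delta,\mu)$ such that, for
$R\ge1$,
\[
\int_{|\omega|>R}\Big|\frac{\cK\widehat u(\omega)}{|\omega|^2+\mu}
-1_\Gamma E(\omega)\Big|\dd\omega\le C\,\frac{\rho(R)}{R^{k+1}},
\qquad
\int_{|\omega|>R}1_\Gamma|E|\dd\omega\le C\,\frac{\|u\|_k}{R^{k+1}}.
\]
\end{lemma}

\begin{proof}
We have $|\xi|>R/2$ if $\omega\in\Gamma$ and $|\omega|>R$. Together with
\eqref{h} this gives the second estimate. Let $\Lambda_j(\xi,\xi')$ be the term
of degree $j$ in the Taylor expansion of $|\xi-\xi'|^{-2}$ at $\xi'=0$, so that
$|\Lambda_j|\le C|\xi'|^j|\xi|^{-j-2}$. For almost every $\eta$, the moments of
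$\widehat u(\cdot,\eta)$ of order less than $k$ vanish. Since $h$ is harmonic,
\[
\frac1{2\pi^2}\int\Lambda_k(\xi,\xi')\,\widehat u(\xi',\eta)\dd\xi'
=\sqrt{\frac2\pi}\;h(\im\partial_\xi,\eta)\,|\xi|^{-2}=|\xi|^2E(\xi,\eta).
\]
The difference to be estimated is therefore
$(2\pi^2)^{-1}\int\Lambda\,\widehat u(\xi',\eta)\dd\xi'$ with
\[
\Lambda=\frac1{|\omega|^2+\mu}\Big(\frac1{|\xi-\xi'|^2}
-1_\Gamma\sum_{j<k}\Lambda_j\Big)-1_\Gamma\frac{\Lambda_k}{|\xi|^2}.
\]
By Tonelli's theorem it suffices to show that, for fixed $\omega'=(\xi',\eta)$,
\begin{equation}\label{kernel}
\int_{\{\xi\,:\,|\omega|>R\}}|\Lambda|\dd\xi
\le C\,\frac{\jp{\omega'}^k}{R^{k+1}}\min\Big(1,\frac{\jp{\omega'}}R\Big).
\end{equation}
If $\jp{\omega'}\le\delta R/4$, then $|\xi|>R/2$, $\omega\in\Gamma$ and
$|\xi'|\le|\xi|/2$ on the domain of integration. Taylor's theorem and the
bound $C\jp\eta^2|\xi|^{-4}$ for $|\xi|^{-2}-(|\omega|^2+\mu)^{-1}$ then give
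$|\Lambda|\le C\jp{\omega'}^{k+1}|\xi|^{-k-5}$, and \eqref{kernel} follows. If
$\jp{\omega'}>\delta R/4$, we estimate the terms separately. The first
contributes at most
\[
2\int_{\R^3}\frac{\dd\xi}{|\xi-\xi'|^2(|\xi|^2+R^2)}\le\frac CR,
\]
and the one with $\Lambda_j$ at most $C\jp{\omega'}^jR^{-j-1}$. Each of these
bounds is at most $C\jp{\omega'}^kR^{-k-1}$.
\end{proof}

\section{The exact regularity of the solutions}

To each collision plane $\alpha$ we assign Euclidean coordinates
$(y_\alpha,z_\alpha)$ and a number $g_\alpha\ne0$. For the plane $x_i=a_\nu$ we
take $y_\alpha=x_i-a_\nu$ and $g_\alpha=-2Z_\nu$, and $z_\alpha$ consists of the
other $x_j$. For the plane $x_i=x_j$ we take $y_\alpha=(x_i-x_j)/\sqrt2$ and
$g_\alpha=\sqrt2$, and $z_\alpha$ consists of $(x_i+x_j)/\sqrt2$ and the other
positions. The eigenvalue equation becomes
\begin{equation}\label{eq}
\Delta\psi=\sum_\alpha\frac{g_\alpha}{|y_\alpha|}\,\psi-2\lambda\psi .
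\end{equation}
From \cite{Y} we use that $\psi\in\B^0$. In particular, $\psi$ is bounded and
continuous.

\begin{lemma}\label{ucp}
An eigenfunction does not vanish to infinite order at any point. Its order is
therefore finite.
\end{lemma}

\begin{proof}
We use the standard substitution $\psi=\e^F\varphi$ with the Lipschitz function
$F=\sum g_\alpha|y_\alpha|/2$; see \cite{HHS01}. It turns \eqref{eq} into
$\Delta\varphi=-2\nabla F\cdot\nabla\varphi-(|\nabla F|^2+2\lambda)\varphi$. By
the strong unique continuation theorem \cite[Theorem 17.2.6]{Ho}, an
$H^1_{\rm loc}$ solution of $|\Delta\varphi|\le C(|\nabla\varphi|+|\varphi|)$
with a zero of infinite order vanishes identically.
\end{proof}

We write $T(R)$ for the integral of $|\widehat\psi|$ over $|\omega|>R$.

\begin{lemma}\label{boot}
An eigenfunction of order $k$ lies in $\B^k$. Its Taylor terms of degree $k$ in
the variables $y_\alpha$ at $y_\alpha=0$ are harmonic in $y_\alpha$, and they do
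not all vanish identically.
\end{lemma}

\begin{proof}
Suppose that $\psi\in\B^j$ for some $j\le k$; this is true for $j=0$. By
\eqref{order}, the derivatives of order less than $j$ vanish on all planes. Let
$p$ be the Taylor term of degree $j$ in $y=y_\alpha$. If $j\ge2$, then
$\Delta\psi=\Delta_yp+o(|y|^{j-2})$. Near the points that lie on no other plane,
$\Delta\psi=O(|y|^{j-1})$ by \eqref{eq}. Hence $\Delta_yp=0$.

We may thus apply Lemma~\ref{plane} to every plane, with $j$ in place of $k$
and $\mu=-2\lambda$. The Fourier transform of \eqref{eq} yields
\begin{equation}\label{approx}
\int_{|\omega|>R}\Big|\widehat\psi+\sum_\alpha g_\alpha e_\alpha
1_{\Gamma_\alpha}E_\alpha\Big|\dd\omega\le C\,\frac{\rho(R)}{R^{j+1}},
\end{equation}
where $e_\alpha=\e^{-\im\xi\cdot a_\nu}$ for the plane $x_i=a_\nu$ and
$e_\alpha=1$ for the plane $x_i=x_j$. It follows that $T(R)=O(R^{-j-1})$, and
therefore $\rho(R)=O(R^{-1}\log R)$. If the Taylor terms of degree $j$ vanish on
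all planes, then all $E_\alpha$ vanish. In this case \eqref{approx} gives
$T(R)=O(R^{-j-2}\log R)$, so that $\psi\in\B^{j+1}$.

For $j<k$ these Taylor terms do vanish, and $\psi\in\B^k$ follows by induction.
If they also vanished for $j=k$, then $\psi$ would lie in $\B^{k+1}$. Taylor's
theorem would give \eqref{order} with exponent $k+1$, contrary to the definition
of $k$.
\end{proof}

Let $h_{i\nu}$ and $h_{ij}$ be the functions \eqref{h} that belong to $\psi$ and
the planes $x_i=a_\nu$ and $x_i=x_j$. The planes $x_i=a_\nu$ with the same $i$ are
parallel, and their contributions interfere. For unit vectors $\theta$ we
therefore set
\[
m_i(\theta,\eta)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\Big|\sum_\nu2Z_\nu\e^{-\im t\theta\cdot a_\nu}h_{i\nu}(\theta,\eta)\Big|\dd t,
\qquad m_{ij}(\theta,\eta)=\sqrt2\,|h_{ij}(\theta,\eta)|.
\]
The limit exists because the integrand is almost periodic.

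\begin{theorem}\label{thmA}
An eigenfunction $\psi$ of order $k$ lies in $\B^s$ if and only if $s<k+1$. The
relations \eqref{main} hold with the finite and strictly positive constant
\begin{equation}\label{A}
A=\sqrt{\frac2\pi}\;\frac{2^kk!}{k+1}\int_{\R^{3N-3}}\int_{S^2}
\Big(\sum_im_i+\sum_{i<j}m_{ij}\Big)\dd\theta\dd\eta .
\end{equation}
In particular, $\psi\in\B^1$ if and only if $\psi$ vanishes on all collision
planes, and in this case $\psi\in\B^s$ for all $s<2$.
\end{theorem}

\begin{proof}
Parallel planes have the same cone $\Gamma_\alpha$. The normal spaces of any
two other planes meet only at the origin, so their cones are disjoint for
small $\delta$. By \eqref{approx} with $j=k$, the tail $T(R)$ differs by
$o(R^{-k-1})$ from a sum of integrals over the distinct cones. On each cone put
$\xi=t\theta$. The integrand, including the Jacobian $t^2$, is
$\sqrt{2/\pi}\,2^kk!\,t^{-k-2}\varphi(t)$, where $\varphi$ is bounded and has
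the mean value $m=m_i(\theta,\eta)$ or $m=m_{ij}(\theta,\eta)$. Integration by
parts shows that
\[
\lim_{R\to\infty}R^{k+1}\int_R^\infty t^{-k-2}\varphi(t)\dd t=\frac m{k+1}.
\]
The range of $t$ is always contained in $t>R/2$. For fixed $\eta$ and large $R$
it is $t>(R^2-|\eta|^2)^{1/2}$. By \eqref{h}, the functions $h(\theta,\eta)$ are
bounded by an integrable function of $\eta$. Dominated convergence now gives
the first relation \eqref{main}, with the finite constant \eqref{A}.

For almost every $\theta$ the numbers $\theta\cdot a_\nu$ are distinct.
Multiplying the sum in $m_i$ by $\e^{\im t\theta\cdot a_\nu}$ and averaging, we
obtain $m_i\ge2Z_\nu|h_{i\nu}|$ for every $\nu$. Hence $A>0$ by
Lemma~\ref{boot}. The assertions about the norms follow from
\[
\|\psi\|_s=\|\psi\|_0+s\int_0^\infty R\,\jp R^{s-2}\,T(R)\dd R .
\]
Finally, \eqref{order} and Lemma~\ref{boot} show that $k\ge1$ if and only if
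$\psi$ vanishes on all planes.
\end{proof}

For an atom and $k=0$, the constant is a sum of norms of restrictions,
\[
A=4\sqrt{2\pi}\,\Big(2Z_1\sum_i\big\|\psi|_{x_i=a_1}\big\|_0
+\sqrt2\sum_{i<j}\big\|\psi|_{x_i=x_j}\big\|_0\Big).
\]
For the hydrogen ground state $\e^{-|x|}$ this gives $8\sqrt{2\pi}$, in
agreement with its Fourier transform $2\sqrt{2/\pi}\,\jp\omega^{-4}$.

The familiar $2p^3\;{}^4S^o$ state shows that $k\ge1$ occurs for interacting
electrons. Let $N=3$, $K=1$, $a_1=0$ and $Z_1=Z$. Restrict $H$ to the functions
with $u(Ox_1,Ox_2,Ox_3)=\det O\cdot u(x)$ for all $O\in O(3)$. Their spherical
means in each single $x_i$ vanish. Dropping the repulsion, we see that the
essential spectrum of the restriction lies in $[-Z^2/4,\infty)$. The function
$\det(x_1,x_2,x_3)\exp(-Z\sum|x_i|/2)$ has energy $-3Z^2/8+O(Z)$, so an
eigenfunction exists for large $Z$. It vanishes whenever the $x_i$ are linearly
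dependent, and thus on all collision planes. Consequently it lies in $\B^s$ for
all $s<2$.

\section{Logarithmic terms, two pairs of particles}

It remains to exclude $k\ge1$ under the condition \eqref{size}. The idea is as
follows. If $\psi$ vanishes on a plane, so does the coefficient of every
logarithm in its local expansions. A second colliding pair produces a
logarithm, and passing to its coefficient acts on the leading term of $\psi$
like a derivative transverse to the plane. Three such pairs supply all three
directions. This section contains the computation for two pairs.

A function $F$ of $v\in\R^n$ is \emph{quasi-homogeneous of degree $d$} if
\[
F(tv)=t^d\big(F(v)+F_1(v)\log t+\dots+F_p(v)(\log t)^p\big),\qquad t>0,
\]
for some $p$. We put $\cN F=F_1=(v\cdot\nabla-d)F$. The operator $\cN$ commutes
with $\Delta$, with multiplication by homogeneous functions, and with
restriction to linear subspaces. Continuity will mean continuity on all of
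$\R^n$, and equations are understood in the sense of distributions. The next
lemma is proved in the appendix.

\begin{lemma}\label{solve}
Let the $y_i\in\R^3$ be groups of coordinates of $v\in\R^n$, $n\ge6$, and let
$r_i=|y_i|$. If the $f_i$ are continuous and quasi-homogeneous of degree
$d-1\ge0$, then $\Delta F=\sum f_i/r_i$ has a continuous quasi-homogeneous
solution of degree $d$. A continuous quasi-homogeneous function whose Laplacian
is a polynomial is itself a polynomial.
\end{lemma}

Let $\cH_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$
in $y\in\R^3$, and let $r=|y|$. The polynomials are spanned by the $r^{2j}Y$ with
$Y\in\cH_\ell$, and
\begin{equation}\label{lap}
\Delta(r^pY)=p(p+2\ell+1)\,r^{p-2}Y .
\end{equation}
We define an operator $S$ on polynomials by
\begin{equation}\label{t}
S(r^{2j}Y)=t_j^\ell\,r^{2j+1}Y,\qquad
(2j+1)\,t_j^\ell=\frac1{2\ell+2}+2j\,t_{j-1}^{\ell+1}\quad(j\ge0).
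\end{equation}
The recursion is suggested by the classical ladder relations for Coulomb
functions.

\begin{lemma}\label{signs}
Every polynomial $q$ satisfies $\Delta Sq=S\Delta q+q/r$. Moreover,
$t_j^{\ell+1}<t_j^\ell$ and $t_j^{\ell+1}<t_{j+1}^\ell$ for all $j,\ell\ge0$.
\end{lemma}

\begin{proof}
By \eqref{lap}, the first assertion means that
\begin{equation}\label{rec}
(2j+1)(2j+2\ell+2)\,t_j^\ell=1+2j(2j+2\ell+1)\,t_{j-1}^\ell .
\end{equation}
This is clear for $j=0$. For $j\ge1$, by \eqref{t} the left side is $1+2jb$ with
$b=1/(2\ell+2)+(2j+2\ell+2)t_{j-1}^{\ell+1}$. Using \eqref{rec} for
$(j-1,\ell+1)$ and then \eqref{t}, we get
\[
(2j-1)\,b=(2j+2\ell+1)\Big(\frac1{2\ell+2}+(2j-2)\,t_{j-2}^{\ell+1}\Big)
=(2j+2\ell+1)(2j-1)\,t_{j-1}^\ell .
\]
This proves \eqref{rec} by induction on $j$. The same induction in \eqref{t}
shows that $t_j^\ell$ decreases strictly in $\ell$ and is at most $1/(2\ell+2)$.
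Finally, $(2j+3)(t_{j+1}^\ell-t_j^{\ell+1})=1/(2\ell+2)-t_j^{\ell+1}>0$.
\end{proof}

Now let $y,y'\in\R^3$, and let a prime indicate objects that belong to $y'$. To
a homogeneous polynomial $C=\sum_\mu a_\mu(y)b_\mu(y')$ we assign the operator
\[
B=\sum_\mu\,[a_\mu,S]\,[b_\mu,S'],
\]
where the brackets are commutators. It maps polynomials to polynomials times
$rr'$. By Lemma~\ref{solve} and induction on the degree, there is a linear map
$G$ that takes homogeneous polynomials on $\R^6$ to continuous quasi-homogeneous
functions, raises the degree by $\deg C+4$, and satisfies
\begin{equation}\label{G}
\Delta Gq=G\Delta q+Bq .
\end{equation}
We put $D=\cN G$. Since $\cN Bq=0$, we have $\Delta D=D\Delta$. Induction and
Lemma~\ref{solve} show that $Dq$ is a polynomial. They also show that two
choices of $G$ differ by polynomials, so that $D$ is determined by $C$.

A function is of \emph{type} $(\ell,\ell')$ if it is a sum of products $Wf$ with
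$W\in\cH_\ell\otimes\cH_{\ell'}$ and $f$ a function of $r$ and $r'$. The next
lemma is the central step. Its point is that the logarithm is always present,
whatever the degree of the polynomial to which $D$ is applied.

\begin{lemma}\label{inj}
Let $C=y\cdot Q(y')$, where the three components of $Q$ lie in $\cH_\sigma$ and
$\sigma\in\{1,2\}$. Then $D$ changes $\ell$ by $\pm1$ and $\ell'$ by at most
$\sigma$. For $\ell\ge1$ and a polynomial $Wf$ of type $(\ell,\ell')$, the
component of $D(Wf)$ of type $(\ell-1,\ell'+\sigma)$ is
\[
(\Theta W)(Rf),\qquad \Theta W=\pi'\big(Q(y')\cdot\nabla_yW\big).
\]
Here $\pi'$ takes the part that is harmonic in $y'$, modulo multiples of $r'^2$,
and $R=R_{\ell,\ell'}$ is an injective linear map of the polynomials in $r^2$
and $r'^2$ into themselves.
\end{lemma}

\begin{proof}
The operator $B$ changes the type as stated. We can solve \eqref{G} for each
change of type separately, because the projections onto the types commute with
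$\Delta$. For $Y\in\cH_\ell$, the part of $yY$ of type $\ell-1$ is
$r^2\nabla Y/(2\ell+1)$. The relevant component of $B(Wf)$ is therefore
$(\Theta W)\,\beta f$, where
\begin{equation}\label{beta}
\beta(r^{2j}r'^{2j'})=\frac1{2\ell+1}\,
\big(t_j^\ell-t_{j+1}^{\ell-1}\big)\big(t_{j'}^{\ell'}-t_{j'}^{\ell'+\sigma}\big)\,
r^{2j+3}r'^{2j'+1}.
\end{equation}
By Lemma~\ref{signs}, all these coefficients are negative. Write
$\Delta(Wf)=W\Delta_0f$ on the type $(\ell,\ell')$ and
$\Delta(\widetilde Wf)=\widetilde W\Delta_1f$ on the type
$(\ell-1,\ell'+\sigma)$. The radial operators $\Delta_0$ and $\Delta_1$ do not
depend on $W$ and $\widetilde W$. The corresponding component of $G(Wf)$ can thus
be taken as $(\Theta W)\,\gamma f$ with
$\Delta_1\gamma f=\gamma\Delta_0f+\beta f$. We set $R=\cN\gamma$. Then
$\Delta_1R=R\Delta_0$.

Suppose that $Rf=0$ for some $f\ne0$. We may assume that $f$ is homogeneous.
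Replacing $f$ by the last nonzero polynomial $\Delta_0^pf$, we may also assume
that $\Delta_0f=0$. By \eqref{lap}, the coefficients of
$f=\sum_{j=0}^Jc_jr^{2j}r'^{2(J-j)}$ then alternate in sign, up to a common
factor. Put $M=J+3$ and $\tau=r^2$. On the unit sphere of $\R^6$, \eqref{beta}
gives
\[
\beta f=\sum_{j=0}^Jb_j\,\tau^{s_j}(1-\tau)^{M-1-s_j},\qquad s_j=j+\tfrac32,
\]
with nonzero coefficients $b_j$ of alternating sign.

Since $\cN\gamma f=0$, the function $\gamma f$ is homogeneous of degree $2M$.
Fix $\widetilde W\ne0$. The Laplacian of $\widetilde W\gamma f$ is
$\widetilde W\beta f$. On the sphere it is therefore orthogonal to the spherical
harmonics whose degree is that of $\widetilde W\gamma f$. One of these is
$\widetilde Wp_M(\tau)$, where $p_M$ is the Jacobi polynomial of degree $M$ for
the weight $\tau^a(1-\tau)^b$ with $a=\ell-\frac12$ and
$b=\ell'+\sigma+\frac12$. By Rodrigues' formula,
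\begin{equation}\label{orth}
\int_0^1\beta f\;\frac{\mathrm d^M}{\mathrm d\tau^M}
\big(\tau^{a+M}(1-\tau)^{b+M}\big)\dd\tau=0 .
\end{equation}
We integrate by parts $M$ times. No boundary terms arise, because $s_j$ and
$M-1-s_j$ are positive. The binomial series gives the classical identity
\[
\frac{\mathrm d^M}{\mathrm d\tau^M}\big(\tau^s(1-\tau)^{M-1-s}\big)
=s(s-1)\cdots(s-M+1)\,\tau^{s-M}(1-\tau)^{-1-s}.
\]
Hence \eqref{orth} becomes
\[
\sum_{j=0}^Jb_j\,s_j(s_j-1)\cdots(s_j-M+1)
\int_0^1\tau^{a+s_j}(1-\tau)^{b+M-1-s_j}\dd\tau=0 .
\]
The product $s_j(s_j-1)\cdots(s_j-M+1)$ is nonzero and has exactly $J-j+1$
negative factors. All terms of the sum thus have the same sign, which is a
contradiction.
\end{proof}

\section{Logarithmic terms, the multi-particle case}

Assume \eqref{size}. Choose any electron and any nucleus, and call them pair
$0$. Let $K'=\min(K-1,3)$. We form three further pairs, numbered $1,2,3$, such
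that all four pairs are disjoint. The first $3-K'$ of them consist of two
electrons, and the last $K'$ of an electron and a nucleus. This requires $7-K'$
electrons, which \eqref{size} provides. We put $\sigma_i=2$ for a pair of the
first kind and $\sigma_i=1$ for a pair of the second kind.

Let $x^0$ be a point that lies on the collision planes of these four pairs and
on no other. Take Euclidean coordinates $(z,y_0,y_1,y_2,y_3)$ centered at $x^0$,
where $y_i$ is the variable $y_\alpha$ of pair $i$. Near $x^0$, equation
\eqref{eq} reads
\begin{equation}\label{local}
\Delta\psi=\Big(\sum_{i=0}^3\frac{g_i}{r_i}+U\Big)\psi,\qquad r_i=|y_i|,
\end{equation}
with a real analytic function $U$ that is even in $y_i$ if $\sigma_i=2$.
Consider the terms of its Taylor series that are linear in $y_0$, of degree
$\sigma_i$ in $y_i$, and free of the other variables. They come from the
repulsion between the electron of pair $0$ and the electrons of pair $i$. Their
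sum is $y_0\cdot Q_i(y_i)$, where
\begin{equation}\label{Q}
Q_i(y)=c_i\,\nabla_b\,(y\cdot\nabla_b)^{\sigma_i}\frac1{|b|}\,\Big|_{b=b_i}.
\end{equation}
Here $c_i\ne0$, and $b_i\ne0$ is the vector joining the two collision sites. The
components of $Q_i$ are harmonic.

For $m=1,2,3$, consider the Taylor terms of $U$ that involve at least two of the
groups $y_0,\dots,y_m$. Their lowest degree is $1+\sigma_m$. The terms of this
degree form a sum of polynomials $C_{ij}(y_i,y_j)$ with $i<j\le m$. Indeed, if
$\sigma_m=1$ they are bilinear, and if $\sigma_m=2$ then $U$ is even in
$y_1,\dots,y_m$. Every $C_{0i}$ that occurs equals $y_0\cdot Q_i(y_i)$, and
$C_{0m}$ does occur. Let $B_{ij}$, $G_{ij}$ and $D_{ij}$ be the operators that the
previous section assigns to $C_{ij}$, acting on the variables $y_i$ and $y_j$. We
put
\begin{equation}\label{Am}
A_m=\sum g_ig_jD_{ij},
\end{equation}
where the sum runs over the $C_{ij}$ that occur for this $m$.

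We shall expand $\psi$ at $x^0$, then expand each term as $(z,y_0,y_1,y_2)$ tends
to zero, and then once more as $(z,y_0,y_1)$ tends to zero. At \emph{level} $m$
the small variables are $v=(z,y_0,\dots,y_m)$, and $\zeta$ denotes the remaining
$y_i$.

The terms belong to the following spaces $\cF_d^m$ of functions of $v$. The
space $\cF_0^m$ consists of the constants. For $d\ge1$, the space $\cF_d^m$ is
spanned by two kinds of functions: the products of elements of $\cF_{d-1}^m$ with
a coordinate of $v$ or with one of $r_0,\dots,r_m$, and the continuous
quasi-homogeneous solutions of degree $d$ of
\[
\Delta F=\sum_{i\le m}\frac{f_i}{r_i},\qquad f_i\in\cF_{d-1}^m .
\]
By induction and Lemma~\ref{solve}, each $\cF_d^m$ has finite dimension and is
invariant under $\cN$. Let $\cQ_j$ be the space of smooth quasi-homogeneous
functions of degree $j\in\mathbb Z$ on $\R^3\setminus\{0\}$. We write
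$u\sim\sum_du_d$ if, for every noninteger $\gamma>0$, the difference
$u-\sum_{d<\gamma}u_d$ is $O(|v|^\gamma)$ as $v\to0$, locally uniformly in any
other variable. The following lemma, of Fock's type, is proved in the appendix.
Convergence of the series is not needed.

\begin{lemma}\label{expand}
There are $\psi_d\in\cF_d^3$ with $\psi\sim\sum_d\psi_d$ at $x^0$. For $m=1,2$,
every $F\in\cF_p^{m+1}$ has, for $y_{m+1}\ne0$, an expansion $F\sim\sum_dF_d$ in
the variables of level $m$, with $F_d\in\cQ_{p-d}\otimes\cF_d^m$.
\end{lemma}

To keep track of the repeated expansions, let $\cC_3=\mathbb C$. For $m=2,1$, let
$\cC_m$ be the space of formal sums $\sum_{j\ge j_0}c_j$ with
$c_j\in\cC_{m+1}\otimes\cQ_j$, the last factor being a function of $y_{m+1}$. The
derivatives in $\zeta$, the polynomials in $\zeta$ and the factors $1/r_i$ with
$i>m$ all act on $\cC_m$. Let $\cA_m$ be the space of formal sums
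$\sum_{d\ge0}F_d$ with $F_d\in\cC_m\otimes\cF_d^m$. We let $\cN$ act on the second
factor. Since the spaces $\cF_d^m$ have finite dimension, termwise expansion
defines a linear map $X:\cA_{m+1}\to\cA_m$. It leaves polynomials unchanged.

Let $U_j$ be the homogeneous Taylor term of degree $j$ of $U$, and let $\eps$ be
a formal parameter. A \emph{formal solution of level $m$} is a series
$\Psi\in\cA_m[[\eps]]$ that satisfies, order by order in $\eps$ and degree by
degree in $v$,
\[
L\Psi=0,\qquad L=\Delta-\eps\sum_{i=0}^3\frac{g_i}{r_i}-\sum_{j\ge0}\eps^{j+2}U_j .
\]
Here $\Delta=\Delta_v+\Delta_\zeta$ is the full Laplacian. The expansions are
unique, and they satisfy the expanded differential equations. To see the latter,
replace $v$ by $tv$ and compare coefficients as $t\to0$ in the sense of
distributions. Hence $\sum_d\eps^d\psi_d$ is a formal solution of level $3$, and
$X$ and $\cN$ map formal solutions to formal solutions. Both maps also preserve
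the property of vanishing at $y_0=0$.

\begin{lemma}\label{log}
Let $\Psi=\eps^pP+O(\eps^{p+1})$ be a formal solution of level $m$, where $P$ is a
polynomial, possibly zero. Then, with $c=5+\sigma_m$,
\[
\cN\Psi=\eps^{p+c}A_mP+O(\eps^{p+c+1}).
\]
\end{lemma}

\begin{proof}
We may assume that $p=0$. Let $\cP\subset\cA_m$ consist of the series whose terms
are polynomials in $v$ with coefficients in $\cC_m$, and let
$\cP_i=\cP+r_i\cP$. By Lemma~\ref{solve} and induction on the degree, every
element of $\cA_m$ that is annihilated by $\Delta$ lies in $\cP$. We first
construct, for each harmonic $h\in\cP$, an approximate solution free of
logarithms.

Divide the variables into the groups $y_0,\dots,y_m$ and $w=(z,\zeta)$, and write
\[
L=L^0-\sum_C\eps^{2+\deg C}C,\qquad L^0=L_0+\dots+L_m+L_* .
\]
The sum runs over the Taylor monomials $C$ of $U$, with their coefficients, that
involve at least two groups. The operator
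$L_i=\Delta_i-\eps g_i/r_i+O(\eps^2)$ involves only $y_i$, with $\Delta_i$ now the
Laplacian in $y_i$. The operator $L_*=\Delta_w+O(\eps)$ involves only $w$.

By \eqref{lap}, $\Delta_i$ has a right inverse $J_i$ that multiplies $r_i^jY$,
$j\ge-1$, by a constant times $r_i^2$. Put $\Delta'=\Delta-\Delta_i$. The series
$\sum_j(-J_i\Delta')^jJ_i$ is a right inverse of $\Delta$. It is well defined
because $J_i\Delta'$ raises the degree in $y_i$ and does not lower the degree in
$v$. Thus $\Delta$ maps $\cP$ onto $\cP$, and $\cP_i$ onto $\cP+r_i^{-1}\cP$.
Solving order by order in $\eps$, we find that
\begin{equation}\label{onto}
L_i+\sum_{j\le m,\,j\ne i}\Delta_j+L_*\quad\text{takes every value in
$\cP_i[[\eps]]$ on $\cP_i[[\eps]]$}.
\end{equation}
In the same way we find $h_\eps=h+O(\eps)$ in $\cP[[\eps]]$ with
$(\Delta_0+\dots+\Delta_m+L_*)h_\eps=0$.

Next we construct operators $T_i$ with
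\[
L_iT_i=T_i\Delta_i,\qquad T_i=I+\eps g_iS_i+O(\eps^2),
\]
whose coefficients map polynomials in $y_i$ to polynomials in $y_i$ and $r_i$
without lowering the degree. The coefficient of $\eps$ is supplied by
Lemma~\ref{signs}. For a higher coefficient $T_i^{(j)}$, the condition expresses
$\Delta_iT_i^{(j)}q$ through $T_i^{(j)}\Delta_iq$ and lower coefficients. We solve
it with $J_i$, by induction on $j$ and on the degree of $q$. Let
$T=T_0\cdots T_m$. Then $L^0Th_\eps=0$. Moreover, by \eqref{onto}, every series
\begin{equation}\label{good}
\Big(\prod_{j\ne i}T_j\Big)f,\qquad f\in\cP_i[[\eps]],
\end{equation}
is the image under $L^0$ of a series of the same form.

Factor a monomial as $C=C_*(w)\prod_iC_i(y_i)$. Then
\[
CTh_\eps=\prod_{i\le m}\big(T_iC_i+[C_i,T_i]\big)\,C_*h_\eps,
\qquad [C_i,T_i]=\eps g_i[C_i,S_i]+O(\eps^2).
\]
Multiply out. The terms with at most one commutator have the form \eqref{good},
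so their sum can be written as $L^0u_C$. The other terms are $O(\eps^2)$. They
occur only if $C$ involves two of $y_0,\dots,y_m$, and then
$\deg C\ge1+\sigma_m$. We set
\[
u[h]=Th_\eps+\sum_C\eps^{2+\deg C}u_C .
\]
Every $C$ has degree at least two. The terms of $Lu[h]$ in which a monomial acts
on some $u_C$ are thus $O(\eps^8)$. Since $c\le7$, we obtain
\begin{equation}\label{defect}
u[h]=h+O(\eps),\qquad \cN u[h]=0,\qquad
Lu[h]=-\eps^c\sum g_ig_jB_{ij}h+O(\eps^{c+1}),
\end{equation}
with the sum taken as in \eqref{Am}.

We return to $\Psi$. Its leading coefficient $h_0=P$ is harmonic. By
\eqref{defect}, the coefficient $h_1$ of $\eps$ in $\Psi-u[h_0]$ is harmonic, and
so lies in $\cP$. Continuing in this way, we arrive at
\[
\Psi=\sum_{j<c}\eps^ju[h_j]+\eps^cF+O(\eps^{c+1}),\qquad
\Delta F=\sum g_ig_jB_{ij}P .
\]
By \eqref{G}, the element $F-\sum g_ig_jG_{ij}P$ of $\cA_m$ is harmonic, and so
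lies in $\cP$. Hence $\cN F=A_mP$, which proves the lemma.
\end{proof}

\section{The order of the solutions}

A polynomial in all variables is a sum of components of types
$(\ell_0,\ell_1,\ell_2,\ell_3)$. Such a component lies in
\[
\cH_{\ell_0}\otimes\cH_{\ell_1}\otimes\cH_{\ell_2}\otimes\cH_{\ell_3}\otimes
\mathbb C[r_0^2,r_1^2,r_2^2,r_3^2,z].
\]
The components of a harmonic polynomial are harmonic. We need two further facts.
Call $y\in\mathbb C^3$ a \emph{null vector} if $y\cdot y=0$.

\begin{lemma}\label{span}
The vectors $Q_1(y_1),Q_2(y_2),Q_3(y_3)$ are linearly independent for a dense set
of triples of null vectors.
\end{lemma}

\begin{proof}
Omit the index $i$. For a null vector $y$, the derivative
$(y\cdot\nabla_b)^\sigma|b|^{-1}$ is a nonzero constant times
$(y\cdot b)^\sigma|b|^{-2\sigma-1}$. By \eqref{Q}, for $a\in\mathbb C^3$ the
number $a\cdot Q(y)$ is thus a fixed nonzero multiple of
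\[
(y\cdot b)^{\sigma-1}\;y\cdot\big(\sigma|b|^2a-(2\sigma+1)(a\cdot b)\,b\big).
\]
The null cone is irreducible and spans $\mathbb C^3$. If this expression vanishes
on it, the vector in parentheses is zero. Its scalar product with $b$ gives
$a\cdot b=0$, and then $a=0$. So the values of each $Q_i$ on the null cone span
$\mathbb C^3$. The determinant of the three vectors is therefore a nonzero
polynomial function on the product of the three cones, which is irreducible.
\end{proof}

\begin{lemma}\label{alg}
Let $P$ be a harmonic polynomial. If $A_1^{p_1}A_2^{p_2}A_3^{p_3}P$ vanishes at
$y_0=0$ for all $p_1,p_2,p_3\ge0$, then $P=0$.
\end{lemma}

\begin{proof}
Suppose that $P\ne0$. Let $\ell$ be the smallest value of $\ell_0$ that occurs in
$P$. Among the components with $\ell_0=\ell$, let $P^*$ be the one for which
$(\ell_3,\ell_2,\ell_1)$ is largest in the lexicographic order. Let
$p_1+p_2+p_3=\ell$.

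The polynomial $A_1^{p_1}A_2^{p_2}A_3^{p_3}P$ is harmonic. Its part with
$\ell_0=0$ is harmonic, radial in $y_0$, and vanishes at $y_0=0$. This part is
zero, since by \eqref{lap} its lowest power of $r_0^2$ could not cancel in the
Laplacian. Consider within it the component of type
\[
(0,\;\ell_1+\sigma_1p_1,\;\ell_2+\sigma_2p_2,\;\ell_3+\sigma_3p_3),
\]
where the $\ell_i$ are those of $P^*$. To reach $\ell_0=0$, one must start at
$\ell_0=\ell$, and each of the $\ell$ factors must lower $\ell_0$ by one. So only
the operators $D_{0i}$ contribute. Of the three operators $A_m$, only $A_3$ can
change $\ell_3$. Hence one must start at the largest $\ell_3$, and each factor
$A_3$ must act through the part of $D_{03}$ that raises $\ell_3$ by $\sigma_3$.
The same reasoning then applies to $\ell_2$ and $A_2$, and finally to $\ell_1$ and
$A_1$. Thus only $P^*$ contributes, and it does so only through the parts of
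$D_{01}$, $D_{02}$ and $D_{03}$ described in Lemma~\ref{inj}.

Write $P^*=\sum_\mu W_\mu f_\mu$ with nonzero
$W_\mu\in\cH_\ell\otimes\cH_{\ell_1}\otimes\cH_{\ell_2}\otimes\cH_{\ell_3}$ and
linearly independent $f_\mu\in\mathbb C[r_0^2,\dots,r_3^2,z]$. The maps $R$ of
Lemma~\ref{inj} are injective, so the images of the $f_\mu$ are again linearly
independent. Hence $\Theta_1^{p_1}\Theta_2^{p_2}\Theta_3^{p_3}W_\mu=0$, where
$\Theta_i$ is the map $\Theta$ for the variables $y_0,y_i$. For null vectors
$y_1,y_2,y_3$ this says that
\[
\prod_{i=1}^3\big(Q_i(y_i)\cdot\nabla_{y_0}\big)^{p_i}\,W_\mu=0
\qquad\text{whenever }p_1+p_2+p_3=\ell .
\]
By Lemma~\ref{span}, all $y_0$-derivatives of $W_\mu$ of order $\ell$ vanish for
null vectors $y_1,y_2,y_3$. As $W_\mu$ is homogeneous of degree $\ell$ in $y_0$,
it vanishes there itself. A harmonic polynomial that vanishes on the null cone is
divisible by $r^2$, and hence zero. Applying this to $y_1,y_2,y_3$ in turn gives
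$W_\mu=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thmB}
Let $N\ge4$ and $N+K\ge8$. Then no eigenfunction vanishes identically on any of
the planes $x_i=a_\nu$. Every eigenfunction $\psi$ has order zero, lies in $\B^s$
if and only if $s<1$, and satisfies
\[
\lim_{s\uparrow1}\,(1-s)\|\psi\|_s=A>0,
\]
with $A$ given by \eqref{A}.
\end{theorem}

\begin{proof}
Suppose that $\psi$ vanishes on such a plane, and take the corresponding electron
and nucleus as pair $0$. The formal solution $\Psi=\sum_d\eps^d\psi_d$ then
vanishes at $y_0=0$. It is not zero, by Lemma~\ref{ucp}. Its first nonzero
coefficient $P$ is harmonic, and thus a polynomial by Lemma~\ref{solve}. For all
$p_1,p_2,p_3\ge0$, the series
\[
\cN^{p_1}X\,\cN^{p_2}X\,\cN^{p_3}\Psi
\]
is a formal solution that vanishes at $y_0=0$. By repeated use of
Lemma~\ref{log}, one of its coefficients is $A_1^{p_1}A_2^{p_2}A_3^{p_3}P$.
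Lemma~\ref{alg} gives $P=0$, a contradiction. The remaining assertions follow
from Theorem~\ref{thmA}.
\end{proof}

For ground states no condition on $N$ and $K$ is needed to conclude that $k=0$.
For atoms this follows from \cite{FHHS08}, and the idea of testing with the total
momentum, which we take from there, also works for molecules. Let $\psi$ minimize
the energy in a class defined by permutation symmetry. Let $q$ be the quadratic
form of $H-\lambda$, which is nonnegative on this class. The one-electron density
$\varrho$ is continuous, because $\psi\in H^2$. Suppose that $k\ge1$, so that
$\varrho(a_\nu)=0$ for all $\nu$. Let $\psi_t$ arise from $\psi$ by shifting all
electrons by $t\in\R^3$. By Newton's theorem, the mean of
$q(\psi_t-\psi)=q(\psi_t)$ over $|t|=\tau$ is
\[
\sum_\nu Z_\nu\int_{|x-a_\nu|<\tau}\varrho(x)
\Big(\frac1{|x-a_\nu|}-\frac1\tau\Big)\dd x=o(\tau^2).
\]
Hence $q$ vanishes on the components of $\sum_i\nabla_i\psi$, which therefore
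solve the eigenvalue equation as well. Let $V$ be the potential in \eqref{H}.
Differentiating the equation off the planes gives $(\sum_i\nabla_iV)\psi=0$. As
the first factor is nonzero almost everywhere, this forces $\psi=0$.

The Barron regularity of every eigenfunction is thus determined by its order, and
for all systems \eqref{size} the limit is exactly $s=1$. The three-electron
example shows that a condition on the size of the system cannot be dropped. Among
the systems with at least four electrons, the question whether $k=0$ remains open
only for excited states with $(N,K)$ equal to $(4,1)$, $(5,1)$, $(6,1)$, $(4,2)$,
$(5,2)$ or $(4,3)$. These systems do not contain the four disjoint pairs that our
proof requires.

\section*{Appendix. The local expansions}

We prove Lemmas~\ref{solve} and~\ref{expand}. The method, subtracting Taylor
polynomials from Newton potentials, is classical; compare \cite{Bers} and
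\cite{HHS94}.

Let $f$ be bounded and supported in the unit ball of $\R^n$. The Newton potential
of $f/r_i$ is continuous and bounded by $C\sup|f|$. Indeed, integrating
$|v-v'|^{2-n}$ over the variables other than $y_i'$ gives a multiple of
$|y_i-y_i'|^{-1}$. The region $r_i<\delta$ therefore contributes at most
$C\delta\sup|f|$, and the rest is the potential of a bounded function.

\begin{proof}[Proof of Lemma~\ref{solve}]
Put $\tau=\log|v|$ and $F=\e^{d\tau}\varphi$, and let $\Delta_S$ be the Laplacian
on the unit sphere. The equation becomes
\[
\big(\partial_\tau^2+(2d+n-2)\,\partial_\tau+d(d+n-2)+\Delta_S\big)\varphi=g,
\]
where $g$ is a polynomial in $\tau$ with coefficients in $L_2(S^{n-1})$. On the
orthogonal complement of the spherical harmonics of degree $d$, the operator
$d(d+n-2)+\Delta_S$ is invertible, and we solve in descending powers of $\tau$. On
these harmonics, the operator is $\partial_\tau(\partial_\tau+2d+n-2)$, which maps
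the polynomials in $\tau$ onto themselves. The resulting function $F$ is
continuous away from the origin, by the above property of Newton potentials. It
tends to zero at the origin, and being bounded there it satisfies the equation
across this point.

For the second assertion, subtract a homogeneous polynomial with the same
Laplacian. The difference is an entire harmonic function of polynomial growth,
and thus a polynomial.
\end{proof}

The remainders are controlled by the following estimate.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\gamma>0$ be not an integer. Let $u$ be
bounded and continuous on the unit ball, with
$|\Delta u|\le|v|^{\gamma-1}\sum_i1/r_i$. Then there is a harmonic polynomial $p$
of degree less than $\gamma$ such that $|u-p|\le C|v|^\gamma$ for $|v|\le1/2$. The
constant $C$ and the coefficients of $p$ have bounds that depend only on $n$,
$\gamma$ and $\sup|u|$.}

\begin{proof}
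Let $u_j$ be the Newton potential of the restriction of $\Delta u$ to the shell
$2^{-j-1}<|v|\le2^{-j}$, $j\ge0$. By scaling, $|u_j|\le C2^{-j\gamma}$. The function
$u_j$ is harmonic for $|v|<2^{-j-1}$. Let $p_j$ be its Taylor polynomial at the
origin, of degree less than $\gamma$. Then
\[
|u_j-p_j|\le C\,2^{-j\gamma}\min\big((2^j|v|)^{\lfloor\gamma\rfloor},
(2^j|v|)^{\lceil\gamma\rceil}\big).
\]
The sum of the $u_j-p_j$ is therefore $O(|v|^\gamma)$. It differs from $u$ by a
harmonic function, whose Taylor polynomial we take as $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{expand}]
Consider functions $u(v,y)$, where $v$ is the variable of level $m$. The parameter
$y=y_{m+1}$ ranges over $\R^3\setminus\{0\}$ and is absent if $m=3$. We say that
$u$ is \emph{expandable to order $\gamma$} if all its $y$-derivatives are
continuous and there are $u_d\in C^\infty\otimes\cF_d^m$, $0\le d<\gamma$, such
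that $u-\sum u_d$ and all its $y$-derivatives are $O(|v|^\gamma)$, locally
uniformly in $y$. For $\gamma<0$ only the continuity is required. The property is
preserved under multiplication by smooth functions and by $r_0,\dots,r_m$, and
under differentiation in $y$.

Suppose that $u$ has continuous $y$-derivatives and that
\begin{equation}\label{step}\tag{$*$}
\Delta_vu=\sum_{i\le m}\frac{f_i}{r_i},
\end{equation}
where the $f_i$ are expandable to order $\gamma-1$ and $\gamma>0$ is not an
integer. We claim that $u$ is expandable to order $\gamma$. By
Lemma~\ref{solve}, we can solve \eqref{step} for each of the finitely many terms
of the expansions of the $f_i$. After subtracting these solutions, we apply the
preceding lemma to the remainder and its $y$-derivatives. The polynomial $p$ is
unique and depends linearly and boundedly on the data, so its coefficients are
smooth in $y$. This proves the claim.

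For $\psi$, equation \eqref{local} has the form \eqref{step} with
$f_0=(g_0+r_0U)\psi$ and $f_i=g_i\psi$ for $i\ge1$. Starting with $0<\gamma<1$ and
raising $\gamma$ by one at each step, we obtain the first assertion.

For $F\in\cF_p^{m+1}$ we use induction on $p$. Products with coordinates and with
the $r_i$ remain expandable. So let $\Delta F=\sum_{i\le m+1}f_i/r_i$ with $f_i$
expandable to all orders. The last term can be included in $f_0$, because
$r_0f_{m+1}/r_{m+1}$ is expandable. Locally, $F$ is the sum of a harmonic function
and the Newton potential of the right side multiplied by a cut-off function. The
$r_i$ with $i\le m$ do not depend on $y$. Hence all $y$-derivatives of $F$ are
continuous. The equation for $F$ now has the form \eqref{step}, with
$f_0-r_0\Delta_yF$ in place of $f_0$. The same iteration as for $\psi$ shows that
$F$ is expandable to all orders.

Finally, by uniqueness of the expansion, each term $F_d$ is quasi-homogeneous of
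degree $p$ in $(v,y)$ jointly. Since it is quasi-homogeneous of degree $d$ in $v$,
its coefficients with respect to a basis of $\cF_d^m$ lie in $\cQ_{p-d}$.
\end{proof}

\end{document}
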